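\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cc}{\mathfrak c}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\bs}{\mathbf s}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

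\title{Boolean algebras with short chains and few homomorphic images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every infinite Boolean algebra has an extension, with the same length and cellularity, in which the cardinality $\theta$ of each infinite homomorphic image satisfies $\theta^{\aleph_0}=\theta$. We also determine the strong limit cardinals $\kappa$ for which some algebra of cardinality $2^\kappa$ has no uncountable chain and no homomorphic image with cardinality in $[\kappa,2^\kappa)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An infinite $\sigma$-complete Boolean algebra has no infinite homomorphic image of cardinality below $\cc=2^{\aleph_0}$, but it has a chain of cardinality $\cc$. Solving a problem of Monk, Shelah showed that the long chain is not needed. By \cite[Theorem 3.6]{Sh511}, for $\aleph_1\le\mu<\cc$ there is a ccc algebra of length $\mu$ all of whose infinite images have cardinality $\cc$. (The endpoints $\mu=\aleph_0,\cc$ are included in the introduction and in 3.9(4) there.) He also considered replacing $\aleph_0$ by another cardinal. By \cite[Claim 3.14]{Sh511}, if $\kappa$ is a strong limit of cofinality $\aleph_0$ and $\kappa\le\mu<2^\kappa$, then some $\kappa^+$-cc algebra of cardinality $2^\kappa$ and length $\mu$ has no image with cardinality in $[\kappa,2^\kappa)$.

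Both constructions start from an algebra of cardinality $\mu$. They bound the length by finding indiscernibles among any $\mu^+$ elements. We bound it in other ways, which allow an arbitrary starting algebra and also apply to uncountable cofinalities.

In \S1 we prove the main result (\ref{main}). In particular:
\begin{enumerate}
\item[$(*)_1$] If $A$ is any infinite Boolean algebra and $\lambda=\lambda^{\aleph_0}\ge|A|$, then $A$ is a regular subalgebra of an algebra $B$ of cardinality $\lambda$, with the same length and cellularity as $A$, such that $|C|^{\aleph_0}=|C|$ for every infinite image $C$ of $B$.
\end{enumerate}
For ccc algebras no further cardinal can be excluded (\ref{sharp}). From Shelah we take the idea of indexing new generators by the branches of a tree, so that a small image is forced by the pigeonhole principle to separate a given sequence. The additional ingredient is a strictly positive conditional expectation onto $A$ with rational values.

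In \S2 we deduce stronger forms of the two results quoted above. The ccc becomes countable density, and the length of the images is bounded from below:
\begin{enumerate}
\item[$(*)_2$] For $\aleph_0\le\mu\le\cc$ there is a subalgebra of $\cP(\omega)$ of length $\mu$, containing the finite sets, each infinite image of which has cardinality $\cc$, has length $\ge\mu$, and maps onto $\cP(\omega)$.
\end{enumerate}
Claim 3.14 of \cite{Sh511} extends to all infinite $\mu\le2^\kappa$, with the ccc exactly when $\mu\le\cc$. Moreover $\kappa$ may be any infinite cardinal if $2^\kappa$ is read as $\kappa^{\aleph_0}$ (\ref{anykappa}).

In \S3 we treat uncountable cofinality, where a different construction is needed. The closest earlier result is that of Juh\'asz and Shelah \cite{JSh}, following van Douwen \cite{vD}: each image $C$ of the subalgebra of $\cP(\lambda)$ generated by $[\lambda]^{\le\partial}$ satisfies $|C|\le2^\partial$ or $|C|^\partial=|C|$. That algebra has chains of cardinalities $\cc$ and $\partial^+$. We get the same dichotomy with no uncountable chain (\ref{second}), and so (\ref{final}):
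\begin{enumerate}
\item[$(*)_3$] Let $\kappa$ be a strong limit cardinal. Some algebra of cardinality $2^\kappa$ and countable length has no image with cardinality in $[\kappa,2^\kappa)$ if and only if $\kappa=\aleph_0$ or $\kappa$ is singular.
\end{enumerate}
The ``only if'' is a theorem of Juh\'asz. One case remains unsettled here, namely lengths $\mu\ge\kappa$ when $\kappa>\cf(\kappa)>\aleph_0$. All proofs are in ZFC.

\begin{notation}
1) ``Image'' means homomorphic image. A \emph{chain} is a linearly ordered subset, and $\length(B)$ is the supremum of the cardinalities of the chains in $B$.

2) $B$ satisfies the \emph{strong $\chi$-cc} if among any $\chi$ non-zero elements there are $\chi$ no two of which are disjoint. It is \emph{$\sigma$-centered} if $B\setminus\{0\}$ is a union of countably many ultrafilters.

3) $B$ has the \emph{countable separation property} if, whenever $c_n\cap c'_k=0$ for all $n,k<\omega$, some element is above every $c_n$ and disjoint from every $c'_k$.
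\end{notation}

\begin{fact}\label{facts}
1) (Koppelberg; see \cite{K75} and \cite[\S12]{K89}.) An infinite algebra $C$ with the countable separation property satisfies $|C|^{\aleph_0}=|C|$.

2) (Sikorski; see \cite[5.9]{K89}.) A homomorphism from a subalgebra of $B$ into a complete algebra extends to $B$.

3) (Juh\'asz \cite{J}.) If $\kappa$ is regular uncountable and $|B|>\kappa$, then $B$ has an image $C$ with $\kappa\le|C|\le2^{<\kappa}$.
\end{fact}

\section{Extending a Boolean algebra without increasing its length}

We first define an extension which takes care of one disjoint sequence. Claim \ref{sections} says that it can be integrated out, and Claim \ref{separate} that it separates the sequence in the relevant images. Then we iterate.

\begin{hypothesis}
$\lambda=\lambda^{\aleph_0}$ is infinite, $\aleph_0\le\mu\le\cc$, and $\KK$ is a subfield of $\mathbb R$ of cardinality $\mu$.
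\end{hypothesis}

\begin{definition}
1) $\II=[0,1)$, and $F$ is the algebra of finite unions of intervals $[r,r')\subseteq\II$ with $r,r'\in\KK$.

2) For a set $\Gamma$, let $F_\Gamma$ be the algebra of subsets of $\II^\Gamma$ generated by the sets $\{u:u(\gamma)\in f\}$ with $\gamma\in\Gamma$, $f\in F$. Let $m$ be the product Lebesgue measure.

3) A \emph{condition} is a finite partial function $w$ from $\Gamma$ to $\mathbb Q\cap\II$, and $[w]=\{u\in\II^\Gamma:w\subseteq u\}$. Note that each non-empty member of $F_\Gamma$ has a positive measure belonging to $\KK$, and includes some $[w]$.

4) For an algebra $D$ of subsets of $Y$, $\Step(D)$ is the $\KK$-linear space of functions $Y\to\KK$ with finite range whose level sets belong to $D$.
\end{definition}

\begin{definition}\label{step}
1) Let $T=\{(\alpha,\beta,q):\alpha<\beta<\lambda,\ q\in\mathbb Q\cap\II\}$ and $\Gamma^0={}^{\omega>}T\times\lambda$. Let $\Gamma$ be the disjoint union of $\Gamma^0$ and ${}^\omega T$.

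2) For $s\in{}^\omega T$ and $n\le\omega$ we define $U^s_n:\II^\Gamma\to\II$. Let $U^s_\omega(u)=u(s)$. If $n<\omega$, $t=s\rest n$ and $s(n)=(\alpha,\beta,q)$, let
\[
U^s_n(u)=u(t,\alpha)+\tfrac12\lfloor 2u(t,\beta)\rfloor+q \pmod 1 .
\]
Each $U^s_n$ is uniformly distributed, and $\{U^s_n\in f\}\in F_\Gamma$ for $f\in F$.

3) Let $D$ be an algebra of subsets of $Y$, and let $\bar a=\langle a_n:n<\omega\rangle$ be pairwise disjoint, possibly empty, members of $D$. Put $n(y)=n$ for $y\in a_n$, and $n(y)=\omega$ for the other $y\in Y$. Put $U^s(y,u)=U^s_{n(y)}(u)$. Then $D[\bar a]$ is the algebra of subsets of $Y\times\II^\Gamma$ generated by:
\begin{enumerate}[(a)]
\item $d\times\II^\Gamma$ for $d\in D$ (this set is identified with $d$);
\item $\{(y,u):u(\gamma)\in f\}$ for $\gamma\in\Gamma^0$, $f\in F$;
\item $\{U^s\in f\}$ for $s\in{}^\omega T$, $f\in F$.
\end{enumerate}
It is important that (b) does not allow $\gamma\in{}^\omega T$. Clearly $|D[\bar a]|=|D|+\lambda$.
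\end{definition}

\begin{claim}\label{sections}
Let $b\in D[\bar a]$, and let $b_y=\{u:(y,u)\in b\}$.

$1)$ Each $b_y$ is in $F_\Gamma$, and the function $y\mapsto m(b_y)$ is in $\Step(D)$.

$2)$ If $b\ne\emptyset$, then $d\times[w]\subseteq b$ for some non-empty $d\in D$ and some condition $w$.
\end{claim}

\begin{proof}
1) Write $b$ as a Boolean combination of generators. It involves finite sets $D_0\subseteq D$, $G\subseteq\Gamma^0$ and $S\subseteq{}^\omega T$. Choose $N<\omega$ such that the $s\rest N$ for $s\in S$ are distinct, and every $(t,\alpha)\in G$ has $t$ of length $<N$.

Let $d$ be an atom of the algebra generated by $D_0\cup\{a_n:n<N\}$. For $y\in d$, the set $b_y$ is one fixed Boolean combination of sets $\{u(\gamma)\in f\}$ with $\gamma\in G$ and sets $\{U^s_{n(y)}\in f\}$ with $s\in S$. So $b_y\in F_\Gamma$, and on $d$ it depends only on $n(y)$.

If $d\subseteq a_n$ for some $n<N$, then $b_y$ is constant on $d$. Otherwise $N\le n(y)\le\omega$ on $d$. For any such $n(y)$, the variables $u(\gamma)$ ($\gamma\in G$) and $U^s_{n(y)}$ ($s\in S$) depend on pairwise disjoint sets of coordinates. So they are independent and uniform, and $m(b_y)$ is again constant on $d$.

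2) Take an atom $d$ as above on which $m(b_y)>0$. If $d$ meets some $a_n$, replace it by $d\cap a_n$. Now $n(y)$ is constant on $d$, so $b_y$ is a fixed non-empty member of $F_\Gamma$.
\end{proof}

\begin{claim}\label{separate}
$1)$ If $h$ is a homomorphism on $D[\bar a]$ whose range has cardinality $<\lambda$, then for some $x\in D[\bar a]$ we have $h(a_{2n})\le h(x)$ and $h(a_{2n+1})\cap h(x)=0$ for all $n$.

$2)$ For $n<\omega$ let $p_n:D[\bar a]\to\{0,1\}$ be a homomorphism with $p_n(a_n)=1$, and let $I_n=[r_n,r_n')\subseteq\II$ be non-empty with rational endpoints. Then for some $s\in{}^\omega T$ we have $p_n(\{U^s\in I_n\})=1$ for all $n$.
\end{claim}

\begin{proof}
In both parts we choose $s(n)$ by induction on $n$. Let $t=s\rest n$ be given.

1) Let $g_\alpha=\{u(t,\alpha)\ge\frac12\}$. Choose $\alpha<\beta<\lambda$ with $h(g_\alpha)=h(g_\beta)$. Let $s(n)=(\alpha,\beta,q)$, where $q=\frac12$ for even $n$ and $q=0$ for odd $n$. At the end put $x=\{U^s\ge\frac12\}$. Then $x\cap a_n$ is $a_n\setminus(g_\alpha\triangle g_\beta)$ for even $n$, and $a_n\cap(g_\alpha\triangle g_\beta)$ for odd $n$. As $h(g_\alpha\triangle g_\beta)=0$, we are done.

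2) Finitely many rational rotations of $I_n$ cover $\II$. So, as $s(n)$ ranges over finitely many triples $(0,1,q)$, the sets $\{U^s_n\in I_n\}$ cover the space. They belong to $D[\bar a]$, so $p_n$ gives one of them the value $1$. On $a_n$ this set agrees with $\{U^s\in I_n\}$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an infinite Boolean algebra, $\lambda=\lambda^{\aleph_0}\ge|A|$ and $\aleph_0\le\mu\le\cc$. There is an algebra $B$ of cardinality $\lambda$, with $A$ as a regular subalgebra, such that:
\begin{enumerate}[$(A)$]
\item $\length(B)=\max\{\length(A),\mu\}$. If $\mu=\aleph_0<\cf(\chi)$, then $B$ has a chain of cardinality $\chi$ only if $A$ has one.
\item For regular $\chi>\aleph_0$, if $A$ satisfies the $[$strong$]$ $\chi$-cc then so does $B$. If $A$ is $\sigma$-centered and $\lambda=\cc$, then $B$ is $\sigma$-centered.
\item Every image of cardinality $<\lambda$ has the countable separation property. Every infinite image $C$ satisfies $|C|^{\aleph_0}=|C|$.
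\item Every infinite image has a chain of cardinality $\mu$ and maps onto $\cP(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $A$ as the clopen algebra of its Stone space $X$. For $i\le\lambda$ we define an algebra $B_i$ of subsets of $X\times\II^{\Gamma\times i}$, identifying a set with its inverse images in the larger products. Let $B_0=A$ and $B_{i+1}=B_i[\bar a^i]$, and take unions at limits. Here $\bar a^i$ is a disjoint $\omega$-sequence from $B_i$. Since $|B_i|\le\lambda=\lambda^{\aleph_0}$, and so $\cf(\lambda)>\aleph_0$, the usual bookkeeping ensures that each disjoint $\omega$-sequence from $B=B_\lambda$ is some $\bar a^i$. Clearly $|B|=\lambda$.

\begin{enumerate}
\item[$(*)_1$] There is a linear map $E:\Step(B)\to\Step(A)$ such that $Eg\ge0$ and $Eg\ne0$ whenever $g\ge0$ and $g\ne0$.
\end{enumerate}
[Why? By \ref{sections}(1), integration over the last copy of $\II^\Gamma$ is a linear map $J_i:\Step(B_{i+1})\to\Step(B_i)$ with this positivity property. It is the identity on $\Step(B_i)$. So $E_0=\mathrm{id}$ and $E_{i+1}=E_i\circ J_i$, with unions at limits, define an increasing sequence of maps. Let $E=E_\lambda$.]

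\begin{enumerate}
\item[$(*)_2$] Each non-empty $b\in B$ includes a set $a\times[w]$, where $a\in A$ is non-empty and $w$ is a condition on $\Gamma\times\lambda$.
\end{enumerate}
[Why? By induction on $i$, using \ref{sections}(2).]

By $(*)_2$, a maximal antichain of $A$ stays maximal in $B$. So $A$ is a regular subalgebra.

\medskip\noindent\textbf{Clause (D).}
Let $h$ map $B$ onto an infinite $C$. Lift a disjoint sequence of non-zero elements of $C$ to a disjoint sequence $\bar a^i$. Choose two-valued homomorphisms $p_n$ factoring through $h$ with $p_n(a^i_n)=1$.

Apply \ref{separate}(2) with each $I_n$ equal to $[0,\frac12)$ or to $[\frac12,1)$. It shows that $b\mapsto\{n:p_n(b)=1\}$ is onto $\cP(\omega)$, and this map factors through $h$.

Apply it again with $\langle I_n\rangle$ listing all the rational intervals. The elements $h(\{U^s<r\})$ increase with $r\in\KK\cap\II$. They increase strictly, because each $[r,r')$ with $r<r'$ includes some $I_n$.

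\medskip\noindent\textbf{Clause (A).}
The inequality $\ge$ follows from $A\subseteq B$ and (D). Let $L\subseteq B$ be a chain. For finite $Q\subseteq\KK$ let $L_Q$ consist of those $b\in L$ for which $E1_b$ has its range in $Q$. By $(*)_1$, the map
\[
b\mapsto\big\langle\{E1_b\ge q\}:q\in Q\big\rangle\in A^Q
\]
is increasing and one-to-one on $L_Q$. Each of its finitely many coordinates has a chain of $A$ as its range. So if $L_Q$ is infinite, $A$ has a chain of cardinality $|L_Q|$. As $L$ is the union of the $\mu$ sets $L_Q$, both assertions follow.

\medskip\noindent\textbf{Clause (B).}
Given non-empty $b_\xi\in B$ for $\xi<\chi$, choose $a_\xi\times[w_\xi]\subseteq b_\xi$. By the $\Delta$-system lemma we may assume that the $w_\xi$ are pairwise compatible. Then $b_\xi$ meets $b_\zeta$ whenever $a_\xi$ meets $a_\zeta$, which gives the first assertion.

If $\lambda=\cc$, the Hewitt--Marczewski--Pondiczery theorem, applied to the discrete space $\mathbb Q\cap\II$, gives a countable set meeting every $[w]$. If $X$ is separable, the product of this set with a countable dense subset of $X$ meets every non-empty member of $B$.

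\medskip\noindent\textbf{Clause (C).}
Let $h$ map $B$ onto $C$, where $|C|<\lambda$, and suppose $c_n\cap c'_k=0$ for all $n,k$. Choose $b_n$ with $h(b_{2n})=c_n$ and $h(b_{2n+1})=c_n'$. Put $a_n=b_n\setminus\bigcup_{k<n}b_k$. Then $c_n\le\bigcup_{k\le n}h(a_{2k})$ and $c_n'\le\bigcup_{k\le n}h(a_{2k+1})$. As $\langle a_n\rangle$ is some $\bar a^i$, \ref{separate}(1) provides the separating element. The last assertion follows from \ref{facts}(1) if $|C|<\lambda$, and is trivial if $|C|=\lambda$.
\end{proof}

\section{Prescribed length with few homomorphic images}

We now choose the starting algebra. First we note the limits on what can be asked of a ccc algebra.

\begin{observation}\label{sharp}
If $B$ is ccc, then $\length(B)\le\cc$, and $B$ has an image of each infinite cardinality $\theta=\theta^{\aleph_0}\le|B|$.
\end{observation}

\begin{proof}
By the Erd\H os--Rado theorem, a chain of cardinality $>\cc$ includes a copy of $\omega_1$ or of its reverse. The successive differences contradict the ccc. Next, a subalgebra of cardinality $\theta$ is ccc, so its completion has cardinality $\theta$. Extend its inclusion into this completion by \ref{facts}(2).
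\end{proof}

\begin{conclusion}\label{omega}
For $\aleph_0\le\mu\le\cc$ there is an algebra $B\subseteq\cP(\omega)$ of length $\mu$, containing the finite sets, such that every infinite image has cardinality $\cc$, has a chain of cardinality $\mu$, and maps onto $\cP(\omega)$.
\end{conclusion}

\begin{proof}
Let $B'$ be given by \ref{main} for a countable $A$ and $\lambda=\cc$. Using a countable dense subset of its Stone space, view $B'$ as a subalgebra of $\cP(\omega)$ which separates points. Let $B$ consist of the sets $b\triangle w$ with $b\in B'$ and $w$ finite. Split a chain of $B$ into countably many parts according to the values of $w$ and $b\cap w$. In each part the sets $b$ form a chain of $B'$. Hence $\length(B)=\mu$.

Let $h$ map $B$ onto an infinite $C$. Suppose that $h[B']$ is finite. Then the non-zero elements $h(\{k\})$ lie below distinct atoms of $h[B']$, so $C$ is finite, a contradiction. Hence \ref{main}(D) applies to the subalgebra $h[B']$ of $C$. By \ref{facts}(2), $C$ too maps onto $\cP(\omega)$, and so $|C|=\cc$.
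\end{proof}

\begin{conclusion}\label{anykappa}
$1)$ If $\lambda=\lambda^{\aleph_0}$ is infinite and $\aleph_0\le\mu\le\cc$, there is a ccc algebra of cardinality $\lambda$ and length $\mu$ whose infinite images have exactly the infinite cardinalities $\theta\le\lambda$ with $\theta^{\aleph_0}=\theta$.

$2)$ If $\kappa$ is infinite and $\aleph_0\le\mu\le\kappa^{\aleph_0}$, there is a $\kappa^+$-cc algebra of cardinality $\kappa^{\aleph_0}$ and length $\mu$ with no image of cardinality in $[\kappa,\kappa^{\aleph_0})$. It can be chosen ccc if and only if $\mu\le\cc$.
\end{conclusion}

\begin{proof}
1) Use \ref{main} with $A$ countable, and \ref{sharp}.

2) Order ${}^\omega\kappa$ lexicographically, and let $Y$ be the set of its eventually zero members. The sets $\{y\in Y:y\le f\}$ for $f\in{}^\omega\kappa$ form a chain of cardinality $\kappa^{\aleph_0}$ in $\cP(Y)$, and $|Y|=\kappa$. Let $A$ be generated by $\mu$ of these sets. Apply \ref{main} with the parameters $\kappa^{\aleph_0}$ and $\aleph_0$. The last sentence follows from (1) and \ref{sharp}.
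\end{proof}

\section{Cardinals of uncountable cofinality}

Let $\kappa$ be a strong limit of uncountable cofinality, so $\kappa^{\aleph_0}=\kappa$. By the proof of \ref{sharp}, an algebra containing $\kappa$ independent elements has an image of cardinality $\kappa$. So the free coordinates of \S1 are no longer available. Instead we work with vectors over $\FF$, and allow sums of $\partial$ vectors provided that a perturbation is added. The perturbation records all the choices made in the sum except the last one. Recording the choices prevents long chains, and omitting the last one gives many elements in an image.

\begin{theorem}\label{second}
Let $\partial$ and $\lambda=\lambda^\partial$ be infinite cardinals. There is a Boolean algebra $B$ of cardinality $\lambda$ with no uncountable chain, such that every image $C$ satisfies $|C|\le2^\partial$ or $|C|^\partial=|C|$.
\end{theorem}

The algebra is defined in \ref{algebra}. Its two properties are proved in \ref{nochain} and \ref{images}.

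\subsection{The algebra}

\begin{definition}
A \emph{node} is a triple $\nu=(R,\alpha,z)$ with $R\in[\lambda]^{\le\partial}$ and $\alpha<\partial^+$. We call $R=\loc(\nu)$ its \emph{location} and $\alpha$ its \emph{rank}. A \emph{vector} is a set of nodes, and $+$ is symmetric difference. For $R\subseteq\lambda$ let $v|R=\{\nu\in v:\loc(\nu)\subseteq R\}$.
\end{definition}

\begin{definition}\label{scheme}
By induction on $\alpha<\partial^+$ we define the $\alpha$-schemes $\bs$, their vectors $x_\bs$, and the set $\cX_\alpha$ of these vectors. Write $\cX_{<\alpha}=\bigcup_{\beta<\alpha}\cX_\beta$.

1) An \emph{$\alpha$-scheme} of length $j\le\partial$ is $\bs=(\langle S_i:i\le j\rangle,\langle y_i,\epsilon_i:i<j\rangle)$, where:
\begin{enumerate}[(a)]
\item $\langle S_i\rangle$ is a weakly increasing continuous sequence in $[\lambda]^{\le\partial}$;
\item $y_i\in\cX_{<\alpha}$, $y_i=y_i|S_{i+1}$, and $\epsilon_i\in\{0,1\}$.
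\end{enumerate}
Put $a_i=y_i+y_i|S_i$. The locations in $a_i$ are included in $S_{i+1}$ but not in $S_i$, so the $a_i$ are pairwise disjoint.

2) For $R\subseteq\lambda$, let $l\le j$ be least with $R\cap S_j\subseteq S_l$, and put
\[
\bs|R=(\langle S_i\cap R:i\le l\rangle,\langle y_i|R,\epsilon_i:i<l\rangle).
\]

3) $\bs^-$ is $\bs$ with its last sign $\epsilon_{j-1}$ replaced by $0$ if $j$ is a successor. Otherwise $\bs^-=\bs$.

4) $x_\bs=\{(R,\alpha,(\bs|R)^-):R\subseteq S_j\}\cup\bigcup\{a_i:\epsilon_i=1\}$.

5) The members of $\cX=\cX_{<\partial^+}$ are called \emph{generators}, and $V$ is their span.
\end{definition}

By induction, the nodes in the $a_i$ have rank $<\alpha$. So $x=x_\bs$ determines its \emph{rank} $\alpha$ and its largest location $S(x)=S_j$. It has exactly one node with this rank and this location, which we call its \emph{head}.

\begin{claim}\label{basic}
$1)$ If $\bs$ is an $\alpha$-scheme and $R\subseteq\lambda$, then $\bs|R$ is an $\alpha$-scheme and $x_\bs|R=x_{\bs|R}$.

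$2)$ Changing the last sign of a scheme of length $i+1$ adds $a_i$ to its vector.

$3)$ If distinct $x,x'\in\cX_\alpha$ have the same head, then $x+x'$ is a sum of two members of $\cX_{<\alpha}$.

$4)$ For $S\in[\lambda]^{\le\partial}$, at most $2^\partial$ generators $x$ have $S(x)\subseteq S$. Also $|\cX|=\lambda$.
\end{claim}

\begin{proof}
1) By induction on $\alpha$ we have $y_i|R\in\cX_{<\alpha}$, so $\bs|R$ is a scheme. We have $S_j\cap R=S_l\cap R$ and $(\bs|R)|R'=\bs|R'$ for $R'\subseteq R$. Hence the two sides have the same nodes of rank $\alpha$. For $i<l$ the vector $a_i|R=y_i|R+y_i|(S_i\cap R)$ is the $i$-th summand for $\bs|R$. For $i\ge l$ it is zero, since $R\cap S_{i+1}\subseteq S_i$.

2) In $(\bs|R)^-$ that sign is either cut off or replaced by $0$. So the nodes of rank $\alpha$ do not change.

3) Let $x=x_\bs$, $x'=x_{\bs'}$ and $S=S(x)=S(x')$. By (1) we may replace the schemes by $\bs|S$ and $\bs'|S$. Equality of the heads then means $\bs^-=(\bs')^-$, so the schemes differ just in a last sign $\epsilon_i$. By (2), $x+x'=y_i+y_i|S_i$.

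4) By induction on $\alpha$, there are at most $(2^\partial)^\partial=2^\partial$ many $\alpha$-schemes with $S_j\subseteq S$, and $\partial^+\le2^\partial$. So $|\cX|\le\lambda^\partial=\lambda$. The schemes of length $0$ give equality.
\end{proof}

\begin{claim}\label{tops}
If $v$ is a sum of at most $k$ generators, then there are at most $k$ nodes of $v$ such that every location in $v$ is included in the location of one of them.
\end{claim}

\begin{proof}
Write $v$ as a sum of at most $k$ generators so that the list of their ranks, in non-increasing order, is lexicographically least. The summands are then distinct, and by \ref{basic}(3) they have distinct heads.

Let $S$ be maximal under inclusion among the sets $S(x)$ of the summands. Among the summands with $S(x)=S$ take one of largest rank, and let $\nu$ be its head. Any summand containing $\nu$ has the same $S(x)$ and the same rank, so it has head $\nu$. Thus $\nu$ lies in exactly one summand, and $\nu\in v$. Finally, each location in $v$ is included in one of these maximal sets $S$.
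\end{proof}

\begin{definition}\label{algebra}
A \emph{point} is a finite set of nodes from $\bigcup\cX$ whose locations are pairwise comparable under inclusion. For $v\in V$ and a point $p$ let $\langle v,p\rangle=|v\cap p|\bmod 2$. We use the same notation coordinatewise for tuples of vectors, and we identify a node with its singleton. Let
\[
[v]=\{p:\langle v,p\rangle=1\}.
\]
$B$ is the algebra of sets of points generated by $\{[x]:x\in\cX\}$.
\end{definition}

The map $v\mapsto[v]$ is one-to-one and $[v+v']=[v]\triangle[v']$. So $[v]\in B$ for all $v\in V$, and $|B|=\lambda$. Directly from the definition:
\begin{enumerate}
\item[$(\perp)$] If every location in $v$ is incomparable with every location in $v'$, then $[v]\cap[v']=\emptyset$.
\end{enumerate}

\subsection{Chains}

The next claim replaces many nodes which act alike by one point lying above a fixed proportion of them.

\begin{claim}\label{merge}
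Let $W\subseteq V$ be a subspace of dimension $\le d$, each member of which is a sum of at most $k$ generators, where $k\ge1$. Let $I$ be finite and non-empty, and let the nodes $\nu_r$ $(r\in I)$ all induce the same functional $\psi=\langle\cdot,\nu_r\rangle$ on $W$. Then there are $I'\subseteq I$ with $|I'|\ge|I|/k^d$ and a point $p$ inducing $\psi$ on $W$, such that
\[
\bigcup_{r\in I'}\loc(\nu_r)\subseteq\loc(\nu)\subseteq\bigcup_{r\in I}\loc(\nu_r)\qquad\text{for all }\nu\in p.
\]
\end{claim}

\begin{proof}
We use induction on $d$. If $\psi=0$, take $p=\emptyset$ and $I'=I$. Otherwise choose $v\in W$ with $\psi(v)=1$, and let $R=\bigcup_{r\in I}\loc(\nu_r)$. Every $\nu_r$ belongs to $v|R$, which by \ref{basic}(1) is a sum of at most $k$ generators. By \ref{tops} there are $\nu\in v|R$ and $I_1\subseteq I$ with $|I_1|\ge|I|/k$ such that $\loc(\nu_r)\subseteq\loc(\nu)$ for $r\in I_1$.

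Apply the induction hypothesis to $I_1$ and the hyperplane $W_1=\{v'\in W:\nu\notin v'\}$, getting $I'$ and $p_1$. Both $p_1$ and $p_1+\{\nu\}$ are points satisfying the displayed inclusions. They induce $\psi$ on $W_1$ and they differ at $v$. So one of them induces $\psi$ on $W$.
\end{proof}

\begin{definition}\label{ladder}
Fix $n\ge1$. Let $\tau:\FF^n\to\{0,1\}$ and $u_j,u_j'\in\FF^n$ for $1\le j\le m$. A \emph{ladder of height $m$} for these data consists of a finite linear order $I$, a set $Z\subseteq\lambda$, tuples $\bar x_q\in\cX^n$ $(q\in I)$, and nodes $\nu^r_1,\dots,\nu^r_m\in\bigcup\cX$ $(r\in I)$, such that:
\begin{enumerate}[(a)]
\item for each point $p$ whose locations are included in $Z$, the function $q\mapsto\tau(\langle\bar x_q,p\rangle)$ is non-decreasing;
\item $\loc(\nu_1^r)\subseteq\dots\subseteq\loc(\nu^r_m)\subseteq Z$;
\item $\langle\bar x_q,\nu^r_j\rangle$ is $u_j$ for $q<r$, and $u'_j$ for $q>r$;
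\item $\tau(\sum_ju_j)=0$ and $\tau(\sum_ju'_j)=1$.
\end{enumerate}
\end{definition}

\begin{claim}\label{bounded}
For given $n$, $m$, $\tau$, $u_j$, $u'_j$, the size $|I|$ of a ladder is bounded.
\end{claim}

\begin{proof}
We use induction on $m$. For $m=0$, clause (d) is contradictory. Let $m\ge1$, and put
\[
u=u_m,\quad u'=u'_m,\quad t=\sum_{j<m}u_j,\quad t'=\sum_{j<m}u_j',\quad N=2^{n+1}+1,\quad k=2nN.
\]
Given a ladder with $|I|$ large, let $I_0=I$ and $Z_0=Z$. For $i=1,\dots,N$ we shall choose a set $I_i$, a point $p_i$ and $w_i\in\FF^n$. Write
\[
q_i^-=\min I_{i-1},\qquad q_i^+=\max I_{i-1},\qquad Z_i=\bigcup_{r\in I_i}\loc(\nu^r_m).
\]
We require:
\begin{enumerate}
\item[$(*)_1$] $I_i\subseteq I_{i-1}\setminus\{q^-_i,q^+_i\}$ and $|I_i|\ge(|I_{i-1}|-2)/(2^nk^k)$;
\item[$(*)_2$] $Z_i\subseteq\loc(\nu)\subseteq Z_{i-1}$ for $\nu\in p_i$;
\item[$(*)_3$] for $l\le i$ we have $\langle\bar x_{q^-_l},p_i\rangle=u$ and $\langle\bar x_{q^+_l},p_i\rangle=u'$;
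\item[$(*)_4$] $\langle\bar x_q,p_i\rangle=w_i$ for $q\in I_i$.
\end{enumerate}
[Why is this possible? Let $W$ be spanned by the at most $k$ entries of the tuples $\bar x_{q_l^\pm}$ with $l\le i$. By (c), the nodes $\nu^r_m$ with $r\in I_{i-1}\setminus\{q^-_i,q^+_i\}$ all induce the same functional on $W$. Apply \ref{merge} to get $p_i$ and $I'$. Then shrink $I'$ by a factor of at most $2^n$ to get $(*)_4$.]

By the choice of $N$ there are $i<i'<i''$ with $w_i=w_{i'}=w_{i''}=w$. Fix $r\in I_N$, and let
\[
p=\sum_{j<m}\{\nu_j^r\}+p_i+p_{i'}+p_{i''}.
\]
By (b) and $(*)_2$ this is a point with locations included in $Z$. By (c), $(*)_3$ and $(*)_4$, and since the characteristic is $2$, the values of $\langle\bar x_q,p\rangle$ at six indices, listed in increasing order, are
\[
\begin{array}{c|cccccc}
q&q^-_i&q^-_{i'}&q^-_{i''}&q^+_{i''}&q^+_{i'}&q^+_i\\ \hline
\langle\bar x_q,p\rangle&t+u&t+w&t+u&t'+u'&t'+w&t'+u'.
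\end{array}
\]
So (a) and (d) give $\tau(t+w)=0$ and $\tau(t'+w)=1$.

Let $\tau_w(z)=\tau(z+w)$. Then $I_N$ and $Z_N$, with the same tuples and the nodes $\nu^r_j$ for $j<m$, form a ladder of height $m-1$ for $\tau_w$ and $u_j,u_j'$ $(j<m)$. Indeed, (b) and (c) are inherited, and (d) has just been checked. For (a), let $p'$ be a point with locations included in $Z_N$. Then $p'+p_i$ is a point with locations included in $Z$, and for $q\in I_N$ we have $\tau_w(\langle\bar x_q,p'\rangle)=\tau(\langle\bar x_q,p'+p_i\rangle)$.

There are finitely many possibilities for $w$, so the induction hypothesis bounds $|I_N|$. By $(*)_1$ this bounds $|I|$.
\end{proof}

\begin{lemma}\label{nochain}
$B$ has no uncountable chain.
\end{lemma}

\begin{proof}
Each member of $B$ has the form $\{p:\tau(\langle\bar x,p\rangle)=1\}$ with $\bar x\in\cX^n$, and there are countably many pairs $(n,\tau)$. So an uncountable chain includes a strictly monotone sequence $\langle c_q:q<\omega\rangle$ given by one pair $(n,\tau)$ and tuples $\bar x_q$. Replacing $\tau$ by $1-\tau$ if necessary, we may assume that it is increasing.

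Choose $p_r\in c_{r+1}\setminus c_r$ of least size. The vectors $(\langle\bar x_r,\nu\rangle,\langle\bar x_{r+1},\nu\rangle)\in\FF^{2n}$ for $\nu\in p_r$ are linearly independent, since nodes with sum zero could be removed. So $|p_r|\le2n$. List $p_r$ as $\nu^r_1,\nu^r_2,\dots$ with increasing locations.

By Ramsey's theorem there is an infinite set of indices on which $|p_r|$ has a constant value $m$ and \ref{ladder}(c) holds for some $u_j,u'_j$. Clause (d) holds because $p_r\notin c_q$ for $q<r$ and $p_r\in c_q$ for $q>r$. With $Z=\lambda$, the finite subsets of this set give arbitrarily large ladders, contradicting \ref{bounded}.
\end{proof}

\subsection{Homomorphic images}

For a homomorphism $h$ on $B$ we write $h(v)$ for $h([v])$. A two-valued homomorphism thus becomes a linear functional on $V$.

\begin{claim}\label{support}
For each homomorphism $\varphi:B\to\{0,1\}$ there is $Q\subseteq\lambda$ with $|Q|\le\partial^+$ such that $\varphi(v)=\varphi(v|Q)$ for all $v\in V$.
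\end{claim}

\begin{proof}
Suppose that no set of cardinality $\le\partial$ works. For $\xi<\partial^+$ choose increasing sets $Q_\xi\in[\lambda]^{\le\partial}$ and vectors $v_\xi\in V$ with $v_\xi=v_\xi|Q_{\xi+1}$ and $\varphi(v_\xi+v_\xi|Q_\xi)=1$. Let $Q=\bigcup_\xi Q_\xi$.

Given $v\in V$, take $S\in[\lambda]^{\le\partial}$ with $v=v|S$, and $\xi$ with $S\cap Q\subseteq Q_\xi$. The locations in $v+v|Q$ are included in $S$ but not in $Q$. Those in $v_\xi+v_\xi|Q_\xi$ are included in $Q$ but not in $S$. By $(\perp)$ we get $\varphi(v+v|Q)=0$.
\end{proof}

\begin{lemma}\label{images}
If $h$ maps $B$ onto $C$ and $|C|>2^\partial$, then $|C|^\partial=|C|$.
\end{lemma}

\begin{proof}
Suppose not, and let $\kappa$ be least with $\kappa^\partial>|C|$. Then $2^\partial<\kappa\le|C|$, and $\chi^\partial<\kappa$ for all $\chi<\kappa$. By standard cardinal arithmetic, $\rho=\cf(\kappa)\le\partial$ and $\kappa^\rho=\kappa^\partial$. Choose cardinals $\kappa_i=(\chi_i^\partial)^+$ for $i<\rho$, increasing to $\kappa$, with $\chi_i\ge\partial+\sum_{l<i}\kappa_l$. Since $\prod_i\kappa_i=\kappa^\rho>|C|$, it suffices to find generators $x_g$, for $g\in\prod_i\kappa_i$, with distinct images.

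\medskip\noindent\textbf{Stage A: the summands.}
The set $h[\cX]$ generates $C$, so it has cardinality $\ge\kappa$. For each $i<\rho$ choose generators $y_{i,\xi}$ $(\xi<\kappa_i)$ with distinct images. By the $\Delta$-system lemma and \ref{basic}(4), we may assume:
\begin{enumerate}
\item[$(*)_1$] the sets $S(y_{i,\xi})$, $\xi<\kappa_i$, form a $\Delta$-system with root $R_i$, and neither the rank of $y_{i,\xi}$ nor $y_{i,\xi}|R_i$ depends on $\xi$.
\end{enumerate}
Put $P_{i,\xi}=S(y_{i,\xi})\setminus R_i$ and $a_{i,\xi}=y_{i,\xi}+y_{i,\xi}|R_i$. For fixed $i$ the $h(a_{i,\xi})$ are distinct. Omitting one index, we may assume that they are non-zero, and so $P_{i,\xi}\ne\emptyset$. Choose a two-valued homomorphism $\varphi_{i,\xi}$ factoring through $h$ with $\varphi_{i,\xi}(a_{i,\xi})=1$. Let $Q_{i,\xi}$ be given for it by \ref{support}.

Let $S_0=\bigcup_iR_i$. By induction on $i$, omit fewer than $\kappa_i$ indices $\xi$ and renumber, so that:
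\begin{enumerate}
\item[$(*)_2$] $P_{i,\xi}$ is disjoint from $S_0$, and from $P_{l,\zeta}\cup Q_{l,\zeta}$ for all $l<i$, $\zeta<\kappa_l$.
\end{enumerate}
Fix $\alpha<\partial^+$ above the ranks of all the $y_{i,\xi}$.

\medskip\noindent\textbf{Stage B: the generators.}
For $g\in\prod_i\kappa_i$ define an $\alpha$-scheme of length $\rho$ by
\[
S^g_i=S_0\cup\bigcup_{l<i}P_{l,g(l)},\qquad y_i=y_{i,g(i)}.
\]
Its $i$-th summand is $a_{i,g(i)}$. Let $x_{g,i}$ be the vector of its initial segment of length $i$, and let $x_g=x_{g,\rho}$. Choose the signs $\epsilon_i$ by induction, each depending only on $g\rest(i+1)$, so that
\begin{enumerate}
\item[$(*)_3$] $\varphi_{i,g(i)}(x_{g,i+1})\ne\varphi_{i,g(i)}(x_{g,i})$.
\end{enumerate}
This is possible because, by \ref{basic}(2), the two candidates for $x_{g,i+1}$ differ by $a_{i,g(i)}$. The vector $x_{g,i}$ depends only on $g\rest i$, and by \ref{basic}(1) it equals $x_g|S^g_i$.

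\medskip\noindent\textbf{Stage C: the images are distinct.}
Let $g$ and $g'$ first differ at $i$. Put $\varphi=\varphi_{i,g(i)}$ and $Q=Q_{i,g(i)}$. By $(*)_2$ we have $Q\cap S^g_\rho\subseteq S^g_{i+1}$. So $x_g|Q=x_{g,i+1}|Q$, and therefore $\varphi(x_g)=\varphi(x_{g,i+1})$.

Each location in $x_{g'}+x_{g',i}$ is included in $S^{g'}_\rho$ and meets some $P_{l,g'(l)}$ with $l\ge i$. Each location in $a_{i,g(i)}$ is included in $S_0\cup P_{i,g(i)}$ and meets $P_{i,g(i)}$. The sets $P_{l,\zeta}$ are pairwise disjoint and disjoint from $S_0$, so these two kinds of location are incomparable. By $(\perp)$ we get $\varphi(x_{g'})=\varphi(x_{g',i})=\varphi(x_{g,i})$.

Now $(*)_3$ gives $\varphi(x_g)\ne\varphi(x_{g'})$, and hence $h(x_g)\ne h(x_{g'})$.
\end{proof}

This completes the proof of Theorem \ref{second}.

\begin{conclusion}\label{final}
Let $\kappa$ be a strong limit cardinal and $\aleph_0\le\mu\le2^\kappa$. Consider the statement:
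\begin{enumerate}
\item[$(*)_{\kappa,\mu}$] some Boolean algebra of cardinality $2^\kappa$ and length $\mu$ has no image with cardinality in $[\kappa,2^\kappa)$.
\end{enumerate}

$1)$ If $\cf(\kappa)=\aleph_0$, it holds for every $\mu$. There is a ccc example exactly when $\mu\le\cc$.

$2)$ If $\aleph_0<\cf(\kappa)<\kappa$, it holds for every $\mu<\kappa$. There is no ccc example.

$3)$ If $\aleph_0<\cf(\kappa)=\kappa$, it fails for every $\mu$.
\end{conclusion}

\begin{proof}
1) Here $2^\kappa=\kappa^{\aleph_0}$, so \ref{anykappa}(2) applies.

2) Take $B$ from \ref{second} for $\partial=\cf(\kappa)$ and $\lambda=2^\kappa=\kappa^\partial$. Let $A$ be an algebra generated by a chain of cardinality $\mu$. Then $B\times A$ has length $\mu$. An image of it is the product of an image $C$ of $B$ and an algebra of cardinality $<\kappa$. If $|C|\ge\kappa$, then $|C|>2^\partial$, so $|C|=|C|^\partial\ge2^\kappa$. Since $\kappa^{\aleph_0}=\kappa$, \ref{sharp} excludes a ccc example.

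3) Here $2^{<\kappa}=\kappa$, so \ref{facts}(3) applies.
\end{proof}

\begin{discussion}
1) Under GCH, \ref{final} and \ref{facts}(3) show that an infinite cardinal is omitted by the images of some larger algebra of countable length if and only if it is $\aleph_0$ or singular. The same cardinals are obtained without any restriction on the length.

2) We do not decide $(*)_{\kappa,\mu}$ when $\aleph_0<\cf(\kappa)<\kappa\le\mu$. The product argument in \ref{final}(2) needs $\mu<\kappa$, and we have no analogue of \ref{second} which starts from an algebra with a chain of cardinality $\ge\kappa$.
\end{discussion}

\end{document}
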